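\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\RHom}{\mathrm{RHom}^{\bullet}}

\begin{document}

\title[Lines and the Jordan-H\"older property]{Lines on the classical Godeaux surface and the Jordan-H\"older property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning, Graf von Bothmer and Sosna showed that the classical Godeaux surface carries unextendable exceptional sequences of lengths $11$ and $9$, so that its derived category violates the Jordan-H\"older property. Both of their constructions rely on computer algebra. We give a short proof by hand. It uses two families of lines on the Fermat quintic, and it obtains both sequences from the same count of torsion twists.
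\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

Semiorthogonal decompositions cut the derived category of a smooth projective variety into smaller pieces, much as composition series do for a module. One would like the indecomposable pieces to depend on the variety alone. This is the \emph{Jordan-H\"older property}. If it held in general, it would produce birational invariants and obstructions to rationality, see \cite{Kuz16}.

The first variety for which it was shown to fail is the classical Godeaux surface $X=Y/G$. Here $Y\subset\IP^3$ is the complex surface $x_1^5+x_2^5+x_3^5+x_4^5=0$, and $G\simeq\IZ/5$ is generated by $\mathrm{diag}(\xi,\xi^2,\xi^3,\xi^4)$, where $\xi=e^{2\pi i/5}$. The result is due to B\"ohning, Graf von Bothmer and Sosna \cite{BBS14}, and the purpose of this article is to give a simpler proof of it.\smallskip

\noindent
\textbf{Theorem \ref{tMain}.} \textit{There are unextendable exceptional sequences of lengths $11$ and $9$ in $\Db(X)$. In particular, the Jordan-H\"older property fails for $\Db(X)$.}
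\smallskip

In \cite{BBS14} the longer sequence is quoted from \cite{BBS13}, where its construction rests on a classification of all curves of degree $1$ on $X$, among them fifty elliptic curves, and on Gr\"obner basis computations. The shorter sequence needs these results and a further Macaulay2 calculation. Counterexamples on other varieties have appeared since. Kuznetsov \cite{Kuz13} found an elementary one by realizing Bondal's quiver on a blow-up of $\IP^3$; see also \cite{Krah}, \cite{HKO} for rational surfaces and \cite{HW} for polarizable decompositions. These constructions do not apply to $X$, for which we know of no proof other than the original one.

The proof below constructs both sequences from scratch, without classifying curves and without a computer. Apart from textbook facts on surfaces and root systems, it needs only the incidences between some lines on $Y$ and a bound for linear systems of degree $2$. Each sequence consists of two distinguished line bundles and of others which are mutually orthogonal however one twists them by torsion. Each of the others has five twists, and each distinguished bundle forbids at most two of them. Since $2+2<5$, a suitable twist exists.

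Several ideas come from the original papers. The use of the lattice $\mathsf{E}_8$, the numerical shape of the longer sequence, built on an $\mathsf{A}_8$-subsystem, and the intersection numbers of the lines, which we rederive, are in \cite{BBS13}. From \cite{BBS14} we take the idea of including two bundles which differ by twice a class of square $-1$, the observation that having fewer than five sections on $Y$ leaves a twist without sections on $X$, and the use of a binary quadratic form to rule out an extension. What is added here is the way the lines control effectivity, and a more symmetric sequence of length $9$, for which all vanishing statements reduce to divisors of degree at most $2$.

Section \ref{sSemiorthogonal} fixes the terminology. Section \ref{sLines} explains the method and supplies the geometric input, and Section \ref{sSequences} contains the two sequences and the proof of the theorem.

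\section{Exceptional sequences and the Jordan-H\"older property}\label{sSemiorthogonal}

Let $\mathcal{T}$ be the bounded derived category of a smooth complex projective variety. We follow the conventions of \cite{BBS14} and refer to \cite{BK} for admissible subcategories, semiorthogonal decompositions and mutations.

\begin{definition}\label{dJordanHoelder}
A semiorthogonal decomposition of $\mathcal{T}$ is \emph{maximal} if none of its pieces can be decomposed further. The \emph{Jordan-H\"older property} for $\mathcal{T}$ consists of two conditions: ascending chains of admissible subcategories stabilize, and any two maximal decompositions have the same pieces up to order and equivalence.
\end{definition}

\begin{definition}\label{dExceptional}
A sequence $(\mathcal{E}_1,\dots,\mathcal{E}_m)$ in $\mathcal{T}$ is \emph{exceptional} if $\RHom(\mathcal{E}_i,\mathcal{E}_i)=\IC$ for all $i$ and $\RHom(\mathcal{E}_j,\mathcal{E}_i)=0$ for all $j>i$. It is \emph{unextendable} if, in addition, no sequence $(\mathcal{E}_1,\dots,\mathcal{E}_m,\mathcal{F})$ is exceptional.
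\end{definition}

An object inserted elsewhere could be mutated to the end, so an unextendable sequence cannot be enlarged at any position.

\begin{lem}\label{lLength}
If $\mathcal{T}$ has the Jordan-H\"older property, all its unextendable exceptional sequences have the same length.
\end{lem}

\begin{proof}
Such a sequence gives a decomposition $\mathcal{T}=\langle\mathcal{E}_1,\dots,\mathcal{E}_m,\mathcal{B}\rangle$ in which $\mathcal{B}$ has no exceptional object. Descending chains of admissible subcategories stabilize, because their orthogonals ascend. Hence by decomposing $\mathcal{B}$ repeatedly we reach a maximal decomposition of $\mathcal{T}$. Exactly $m$ of its pieces are equivalent to the derived category of a point.
\end{proof}

\section{Idea of the proof and the geometry of the lines}\label{sLines}

We recall the classical invariants, cf.\ \cite[Sect.\ 2]{BBS13}. The quintic $Y$ is simply connected with $\omega_Y=\ko_Y(1)$, and the quotient map $p\colon Y\to X$ is \'etale. The canonical class $K$ of $X$ is ample, $K^2=1$, $p_g=q=0$ and $\mathrm{Pic}(X)=H^2(X,\IZ)\simeq\IZ^9\oplus\IZ/5$. Thus every line bundle on $X$ is exceptional. The sheaf $p_*\ko_Y$ is the sum of the five torsion line bundles.

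The lattice $N=\mathrm{Pic}(X)/(\mathrm{tors})$ is unimodular, so $N=\IZ K\oplus\Lambda$ with $\Lambda=K^{\perp}$. On $\Lambda$ we use the form $(v,v')=-v.v'$ and write $|v|^2=(v,v)$. This form is unimodular of rank $8$, even by Riemann-Roch and positive definite by the Hodge index theorem. Hence $\Lambda$ is the root lattice $\mathsf{E}_8$, and its isometry group is its Weyl group \cite[Ch.\ 4]{CS}.

\begin{notation}\label{nCount}
The \emph{degree} of $D\in N$ is $K.D$, and the \emph{lifts} of $D$ are the five line bundles of class $D$. They have the same pull-back $p^*D$, and by the projection formula
\[
h(D):=h^0(Y,p^*D)=\sum_{\mathcal{D}\text{ a lift of }D}h^0(X,\mathcal{D}).
\]
We call $D$ \emph{effective} if $h(D)>0$. We let $\nu(D)$ be the number of lifts $\mathcal{D}$ with $H^{\bullet}(X,\mathcal{D}^{-1})\neq0$.
\end{notation}

Suppose we want to lift a pair of classes $(D_1,D_2)$ to an exceptional pair. Once a lift of one of them is fixed, exactly $\nu(D_2-D_1)$ lifts of the other are forbidden. The idea is that we never need to know which lifts these are, only that there are few of them. For $D=dK+v$ with $v\in\Lambda$, Riemann-Roch gives $\chi(-D)=1+\frac12(d^2+d-|v|^2)$. A line bundle with $\chi=h^0=h^2=0$ has no cohomology, so by Serre duality
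\begin{equation}\label{eCount}
\nu(D)\le h(-D)+h(K+D)\qquad\text{if } |v|^2=d^2+d+2.
\end{equation}
We therefore look for bounds on $h$. Since $K$ is ample, a nonzero class of degree $\le0$ has $h=0$, and an effective divisor of degree $1$ is an integral curve.

\begin{lem}\label{lSections}
Let $D\in N$.
\begin{enumerate}
\item If $K.D=1$ and $D^2<0$, then $h(D)\le1$.
\item If $K.D=2$ and $D^2=0$, then $h(D)\le4$. If moreover $D-K$ is not effective, then $h(D)\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Distinct integral curves intersect nonnegatively, so there is at most one effective divisor of class $D$.

(2) Assume $h(D)\ge3$. The fixed part of $|p^*D|$ is $G$-invariant, hence equals $p^*Z$ for a divisor $Z\ge0$ on $X$.

Suppose $Z=0$. As $D^2=0$, the system $|p^*D|$ has no base points and maps $Y$ to a curve. As $q(Y)=0$, the Stein factorization is a fibration $f\colon Y\to\IP^1$, and $p^*D=f^*\ko(m)$ with $m=h(D)-1\ge2$. A general fibre $F\subset\IP^3$ satisfies $m\deg F=10$ and, by adjunction, $\deg F=2g(F)-2$. This forces $F$ to be a conic of genus $2$, which is absurd.

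So $Z\ne0$. The class $M=D-Z$ pulls back to the moving part, whence $K.M=1$ and $M^2\ge0$. Writing $M=K+v$ we get $|v|^2\le1$, so $v=0$. Thus $D-K=Z$ is effective and $h(D)=h(K)=h^0(\ko_Y(1))=4$.
\end{proof}

To use this we need classes of degree $1$ which are not effective. These will be detected by the following lines on $Y$, with indices in $\IZ/5$:
\[
\ell_{ij}=\{x_2=-\xi^ix_1,\ x_4=-\xi^jx_3\},\qquad
\ell'_{ij}=\{x_4=-\xi^ix_1,\ x_3=-\xi^jx_2\}.
\]
The generator of $G$ sends $\ell_{ij}$ to $\ell_{i+1,j+1}$ and $\ell'_{ij}$ to $\ell'_{i+3,j+1}$. The orbits $\{\ell_{ij}\}_{j-i=k}$ and $\{\ell'_{ij}\}_{i-3j=k}$ therefore descend to curves $L_k$ and $L'_k$ of degree $1$ on $X$.

A line on $Y$ has square $-3$ by adjunction. Two distinct lines of the same family meet if and only if their first or their second indices agree. So a line meets no other line of its own orbit, and two lines of every other orbit in its family. Further, $\ell_{ij}$ meets $\ell'_{mn}$ if and only if $i+j=m-n$, which for given $m,n$ holds for exactly one $\ell_{ij}$ in each orbit. Hence $L_k.L_l=L'_k.L'_l=2-5\delta_{kl}$ and $L_k.L'_l=1$. Writing $L_k=K+z_k$ and $L'_k=K+z'_k$ in $N$, we obtain
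\begin{equation}\label{eGram}
(z_k,z_l)=(z'_k,z'_l)=5\delta_{kl}-1,\qquad (z_k,z'_l)=0.
\end{equation}
Moreover, $p^*L_k$ lies on the $G$-invariant quadric $x_1x_4=\xi^kx_2x_3$, so the class $2K-L_k=K-z_k$ is effective too. Altogether we have \emph{fifteen curves} of degree $1$ and square $-3$, of classes $K\pm z_k$ and $K+z'_k$.

By \eqref{eGram} we have $\sum z_k=\sum z'_k=0$, and $\Lambda\otimes\IR$ is the orthogonal sum of the four-dimensional spaces $V=\langle z_k\rangle$ and $V'=\langle z'_k\rangle$.

\begin{definition}\label{dType}
If $v\in\Lambda$ has components $v_1\in V$ and $v_2\in V'$, its \emph{type} is the pair $(s,t)=(5|v_1|^2,5|v_2|^2)$. Thus $|v|^2=(s+t)/5$.
\end{definition}

\begin{lem}\label{lEffective}
Let $v\in\Lambda$ be of type $(10,0)$, $(6,4)$, $(16,4)$, $(0,10)$ or $(4,16)$. Then $K+v$ has negative intersection with one of the fifteen curves, and it is not effective.
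\end{lem}

\begin{proof}
By \eqref{eGram}, the operator $x\mapsto\sum_k(x,z_k)z_k$ is multiplication by $5$ on $V$, and similarly for $V'$. So the type of $v$ is given by
\[
s=\sum_k(v,z_k)^2,\qquad t=\sum_k(v,z'_k)^2.
\]
Suppose $K+v$ meets all fifteen curves nonnegatively. Then $|(v,z_k)|\le1$ for all $k$, so $s\le5$. Also, the five integers $1-(v,z'_k)$ are nonnegative, with sum $5$ and sum of squares $5+t$. For the seven partitions of $5$ the sums of squares are $5,7,9,11,13,17,25$, so $t\ne10,16$. This excludes all five types and proves the first claim.

If $K+v$ were effective, it would be the class of an integral curve, necessarily the one which it meets negatively. But $\pm z_k$ and $z'_k$ have types $(20,0)$ and $(0,20)$.
\end{proof}

\begin{prop}\label{pBounds}
Let $v\in\Lambda$.
\begin{enumerate}
\item If $v$ has type $(10,0)$, $(6,4)$ or $(0,10)$, then $\nu(v)=0$.
\item If $|v|^2=2$, then $\nu(v)\le1$ and $\nu(-K+v)\le1$.
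\item If $v$ has type $(16,4)$ or $(4,16)$, then $\nu(K+v)\le2$.
\item If $v$ has type $(0,10)$, then $\nu(2K+2v)\le4$.
\end{enumerate}
\end{prop}

\begin{proof}
In every case \eqref{eCount} applies, and one of its two terms vanishes for degree reasons. The other term is $h(K+v)=0$ in (1), by Lemma \ref{lEffective}. It is $h(K\pm v)\le1$ in (2), by Lemma \ref{lSections}, and $h(2K+v)\le2$ in (3), by both lemmas.

In (4) it is $h(D)$ with $D=3K+2v$, so $D^2=1$. By Lemma \ref{lEffective}, one of the fifteen curves $C=K+z$ has $(v,z)\ge2$. Equality holds because $|v|\,|z|=\sqrt8<3$. Hence $D.C=-1$, so every section of a lift of $D$ vanishes on $C$, and $h(D)=h(D-C)$. The class $D-C$ has degree $2$ and square $1+2-3=0$, and Lemma \ref{lSections} gives $h(D-C)\le4$.
\end{proof}

Finally we introduce coordinates in which types can be read off.

\begin{lem}\label{lCoordinates}
There are $\alpha_1,\dots,\alpha_5\in V$ and $\beta_1,\dots,\beta_5\in V'$ with $(\alpha_i,\alpha_j)=(\beta_i,\beta_j)=\delta_{ij}-\frac15$ and the following property. For integers $m_i$ and $n_i$ with sums $m$ and $n$, the vector $\sum m_i\alpha_i+\sum n_i\beta_i$ lies in $\Lambda$ if and only if $m+2n\equiv0\pmod 5$. Its type is then
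\begin{equation}\label{eType}
\Bigl(5\sum m_i^2-m^2,\ 5\sum n_i^2-n^2\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The automorphism $\mathrm{diag}(\xi,1,1,\xi)$ of $Y$ descends to $X$. It preserves each $L'_k$ and sends $L_k$ to $L_{k+2}$, so it gives an element of order $5$ of the Weyl group of $\Lambda$ which fixes $V'$ pointwise. In a finite reflection group, the pointwise stabilizer of a subspace is generated by the reflections it contains \cite[Thm.\ 1.12]{Hum}. Hence the roots of $\Lambda$ lying in $V$ form a simply laced root system of rank $\le4$ whose Weyl group has order divisible by $5$. The only such system is $\mathsf{A}_4$. The same argument with $\mathrm{diag}(\xi,\xi,1,1)$ applies to $V'$.

Write these roots in the usual way as $\alpha_i-\alpha_j$ and $\beta_i-\beta_j$, with scalar products as stated; this gives \eqref{eType}. The $\alpha_i$ and $\beta_i$ generate the dual lattice of $\mathsf{A}_4\oplus\mathsf{A}_4$, and $(m,n)$ identifies its quotient by $\mathsf{A}_4\oplus\mathsf{A}_4$ with $(\IZ/5)^2$. The unimodular lattice $\Lambda$ corresponds to a subgroup of order $5$. On this subgroup $m^2+n^2=0$, since norms in $\Lambda$ are integers. So it is one of the two lines $m\pm2n=0$, and we fix the sign by replacing all $\beta_i$ by $-\beta_i$ if necessary.
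\end{proof}

\section{The two sequences}\label{sSequences}

Put $w=\beta_1+\beta_2$. By Lemma \ref{lCoordinates}, the following classes lie in $N$:
\begin{align*}
a_j&=w+\alpha_j\quad(1\le j\le4), & Q&=K+w+\alpha_5,\\
b_i&=w+\beta_i-\alpha_5\quad(1\le i\le5), & E&=K+\beta_1-\beta_2.
\end{align*}

\begin{prop}\label{pSequences}
Each of the sequences
\begin{gather}
(b_1,\ b_2,\ K,\ b_3,\ b_4,\ b_5,\ Q,\ a_1,\ a_2,\ a_3,\ a_4),\label{eEleven}\\
(-E,\ b_3,\ b_4,\ b_5,\ a_1,\ a_2,\ a_3,\ a_4,\ E)\label{eNine}
\end{gather}
lifts to an exceptional sequence of line bundles on $X$.
\end{prop}

\begin{proof}
The table lists all differences $D=dK+v$ of a later and an earlier term. The types come from \eqref{eType} and the bounds from Proposition \ref{pBounds}.
\[
\begin{array}{l|l|c|c}
D & dK+v & \text{type of }v & \nu(D)\le\\ \hline
a_{j'}-a_j & \alpha_{j'}-\alpha_j & (10,0) & 0\\
b_{i'}-b_i & \beta_{i'}-\beta_i & (0,10) & 0\\
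a_j-b_i & \alpha_j+\alpha_5-\beta_i & (6,4) & 0\\ \hline
K-b_i\quad(i\le2) & K+\alpha_5-w-\beta_i & (4,16) & 2\\
b_i-K\quad(i\ge3) & -K-\alpha_5+w+\beta_i & (4,6) & 1\\
a_j-K & -K+\alpha_j+w & (4,6) & 1\\
Q-b_i & K+2\alpha_5-\beta_i & (16,4) & 2\\
a_j-Q & -K+\alpha_j-\alpha_5 & (10,0) & 1\\
Q-K & \alpha_5+w & (4,6) & 1\\ \hline
b_i+E\quad(i\ge3) & K-\alpha_5+2\beta_1+\beta_i & (4,16) & 2\\
E-b_i\quad(i\ge3) & K+\alpha_5-2\beta_2-\beta_i & (4,16) & 2\\
a_j+E & K+\alpha_j+2\beta_1 & (4,16) & 2\\
E-a_j & K-\alpha_j-2\beta_2 & (4,16) & 2\\
2E & 2K+2(\beta_1-\beta_2) & (0,40) & 4
\end{array}
\]
First lift $(K,Q)$, respectively $(-E,E)$, to an exceptional pair. This is possible because $\nu(Q-K)$ and $\nu(2E)$ are less than $5$. For every other term of the sequence, each of these two bundles forbids at most two of its five lifts, and we choose a lift which neither forbids. By the first three rows, these choices impose no conditions on one another.
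\end{proof}

\begin{prop}\label{pUnextendable}
Every exceptional sequence of line bundles lifting \eqref{eNine} is unextendable.
\end{prop}

\begin{proof}
Let $\rho_1,\dots,\rho_7$ be the middle terms of \eqref{eNine}. They are roots of $\Lambda$ orthogonal to $\beta_1-\beta_2$, and their differences are roots. So
\[
\rho_i.K=\rho_i.E=0,\qquad \rho_i.\rho_j=-1-\delta_{ij},\qquad E^2=-1,\qquad K.E=1.
\]
Suppose that $\mathcal{F}$ extends the sequence. Let $r$, $c\in N$ and $n$ be the rank, the first Chern class and the Euler characteristic of the derived dual $\mathcal{F}^{\vee}$. For a line bundle $\mathcal{D}$ of class $D$, Riemann-Roch gives
\begin{align*}
\chi(\mathcal{F},\mathcal{D})&=n+c.D+\tfrac r2(D^2-K.D),\\
\chi(\mathcal{F},\mathcal{F})&=r(2n-r+c.K)-c^2.
\end{align*}
The first expression vanishes for $D=-E$, $E$, $\rho_i$. This yields in turn
\[
c.E=n,\qquad r=2n,\qquad c.\rho_i=n.
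\]
Put $m=c.(K+E)\in\IZ$. The class $K+E$ has square $2$ and is orthogonal to $E$ and to the $\rho_i$. These nine classes form a basis of $N\otimes\IQ$, and comparing intersection numbers with them we find
\[
c=-nE+\frac m2(K+E)-\frac n8\sum_i\rho_i .
\]
Hence $c^2=\frac12m^2-\frac{15}{8}n^2$ and $c.K=m-n$, so that
\[
8=8\chi(\mathcal{F},\mathcal{F})=16n(m-n)-4m^2+15n^2=60m^2-(n-8m)^2.
\]
Then $(n-8m)^2\equiv2\pmod5$, which is impossible.
\end{proof}

\begin{thm}\label{tMain}
There are unextendable exceptional sequences of lengths $11$ and $9$ in $\Db(X)$. In particular, the Jordan-H\"older property fails for $\Db(X)$.
\end{thm}

\begin{proof}
Take the sequences of Proposition \ref{pSequences}. The one of length $9$ is unextendable by Proposition \ref{pUnextendable}. The Euler form on any exceptional sequence is unitriangular, so the Chern characters of its terms are linearly independent in $H^{\mathrm{even}}(X,\IQ)\simeq\IQ^{11}$. Thus the sequence of length $11$ is unextendable as well. Now apply Lemma \ref{lLength}.
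\end{proof}

\begin{remark}
Two consequences are drawn in \cite[Sect.\ 4]{BBS14}: the Jordan-H\"older property fails for certain rational fourfolds, and, granted the chain condition, the Clemens-Griffiths component of $\Db(X)$ depends on the maximal decomposition. Those deductions work equally well with the sequences constructed here, so they too become independent of computer calculations.
\end{remark}

\end{document}
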